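\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[text={6in,8.6in},centering]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{den}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Widder theory at and beyond the critical decay]{The weighted porous medium equation:\\ Widder theory at and beyond the critical decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $\rho(x)u_t=\Delta(u^m)$, $m>1$, in every dimension, for a measurable density comparable at infinity to an arbitrary radial function. We prove that non-negative very weak solutions are determined by their initial trace if and only if an explicit integral of the density diverges. For $\rho\asymp|x|^{-\gamma}$ this means $\gamma\le2$ if $N\ge2$, and $\gamma\le1+1/m$ if $N=1$. We also characterize the measures that occur as traces. When the integral converges and $N\ge2$, we show that the only missing datum is a monotone function of time, prescribed at spatial infinity. Finally, we prove uniqueness for sign-changing measure data, a question that was open even for $\rho=1$ and measures of finite total variation.
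\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the weighted porous medium equation
\begin{equation}\label{eq}
\rho(x)\,u_t=\Delta(u^m)\qquad\text{in }\R^N\times(0,T),
\end{equation}
where $m>1$, $N\ge1$ and $u^m=|u|^{m-1}u$. The density $\rho$ is only measurable. We ask for which densities the non-negative solutions of \eqref{eq}, with no restriction on their growth, correspond bijectively to their \emph{initial traces} $\mu=\lim_{t\to0}\rho u(t)$. A result of this kind is called a \emph{Widder theory}, after the work \cite{Wid} on the heat equation.

\subsection{Widder theory for the classical and the weighted equation}
For $\rho=1$, Aronson and Caffarelli \cite{AC} showed that traces exist and satisfy $\mu(B_R)=O(R^{N+2/(m-1)})$. B\'enilan, Crandall and Pierre \cite{BCP} solved the equation for all such data. Dahlberg and Kenig \cite{DK,DK2} proved uniqueness, building on Pierre's theorem \cite{Pierre} for finite measures.

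The closest earlier work is that of Grillo, Muratori, Petitt and Simonov \cite{GMPS}. Using \cite{MP}, they obtained the whole theory under the assumptions
\begin{equation}\label{old}
N\ge3,\qquad \underline C\,(1+|x|)^{-\gamma}\le\rho(x)\le\overline C\,|x|^{-\gamma},\qquad 0\le\gamma<2 .
\end{equation}
Their proofs need a global Green function, and their estimates degenerate as $\gamma\to2$; the critical case $\gamma=2$ is left open there. For $N\ge3$ and $\gamma>2$ even bounded solutions are not unique \cite{KKT,GMP1}. On manifolds, uniqueness of \emph{bounded} solutions is equivalent to stochastic completeness \cite{GIMP}, and uniqueness in prescribed classes of pointwise growth is studied in \cite{GMP2}. For the positive Cauchy problem for linear equations we refer to \cite{Mur}.

\subsection{A necessary and sufficient condition: our results}
We assume throughout that $\rho$ is comparable to a radial function outside the unit ball:
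\begin{equation}\label{H}\tag{H}
\begin{gathered}
\varrho(|x|)\le\rho(x)\le\Lambda\,\varrho(|x|)\quad\text{for a.e. }|x|>1,\\
\rho^{-1},\ |x|^{\gamma_0}\rho\in L^\infty_\loc(\R^N)\quad\text{for some }\gamma_0\in[0,2),\ \text{with }\gamma_0=0\text{ if }N\le2 .
\end{gathered}
\end{equation}
Here $\Lambda\ge1$ and $\varrho$ is any measurable function, which may decay, grow or oscillate at any rate. The decisive condition is
\begin{equation}\label{D}\tag{D}
\begin{cases}
\int_1^\infty r\,\varrho(r)\,dr=\infty&\text{if }N\ge3,\\
\int_1^\infty r(\log r)^{1/m}\varrho(r)\,dr=\infty&\text{if }N=2,\\
\int_1^\infty r^{1/m}\varrho(r)\,dr=\infty&\text{if }N=1 .
\end{cases}
\end{equation}
We prove the following.
\begin{enumerate}
\item Under \eqref{D}, every non-negative solution has an initial trace (Theorem \ref{T-trace}).
\item The trace determines the solution \emph{if and only if} \eqref{D} holds (Theorem \ref{T-uniq}).
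\item A measure is a trace if and only if a sublinear elliptic inequality is solvable (Theorem \ref{T-exist}). This is an explicit growth condition if, in addition,
\begin{equation}\label{M}\tag{M}
r^{-k}\varrho(r)\ \text{ is non-increasing on $(1,\infty)$ for some }k\ge0 .
\end{equation}
\end{enumerate}
The weights \eqref{old} satisfy \eqref{H}, \eqref{D} and \eqref{M}, and so does the critical weight $(1+|x|)^{-2}$ for $N\ge2$.

The main tool is a potential $P$ with $\Delta P=\rho u$ and $P_t=u^m$, which solves the convex equation $P_t=(\Delta P/\rho)^m$. Potentials and a shift in time go back to \cite{Pierre}; see also \cite{DK2,BV,GMPS}. We combine the shift with a small \emph{dilation} of time. By convexity, this leaves room to add a barrier without linearizing, much as for convex Hamilton--Jacobi equations. Consequently, the uniqueness proof needs no pointwise growth estimate on $u$.

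\subsection{Further results: sign-changing measures and data at infinity}
Uniqueness for sign-changing measure data is recorded as an open problem in \cite{KM} and in \cite[Section 1.1]{GMPS}, even for $\rho=1$ and finite total variation; see also \cite{DasK}. The corresponding result for the two-phase Stefan problem is proved in \cite{KM}. We solve the problem in Theorem \ref{T-signed}, by showing that the positive and negative parts of a solution cannot cancel as $t\to0$.

When \eqref{D} fails, mass can enter from infinity. Theorem \ref{T-infty} describes all the ways in which this happens, for $N\ge2$ and solutions with a trace. It is an analogue of the theory of lateral traces in bounded cylinders \cite{DK3}.

\section{Preliminary material and statement of the main results}

\subsection{Definitions and notation}
We put $m'=m/(m-1)$ and extend $\varrho$ by zero on $[0,1]$. Functions are identified with the measures of which they are the densities, and $L^p_\rho$ refers to the measure $\rho\,dx$.

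\begin{den}[Solutions and traces]
A solution in $\Omega\times(0,T)$ is a function $u\in L^1_{\rho,\loc}\cap L^m_\loc$ that satisfies \eqref{eq} there in the sense of distributions. Unless otherwise stated, $\Omega=\R^N$. A Radon measure $\mu$ is the initial trace of $u$ if $\int\varphi\,u(t)\rho\,dx\to\int\varphi\,d\mu$ as $t\to0$, for all $\varphi\in C_c(\Omega)$.
\end{den}

All the solutions below have a representative that is continuous in time (Proposition \ref{local}), and we always use it. For $u\ge0$ we write $U(t)=\int_0^tu^m\,ds$.

Let $\omega$ be the area of the unit sphere ($\omega=2$ if $N=1$), and let $\overline V(r)$ be the mean of $V$ on $\partial B_r$. For a Radon measure $\nu$ and $R\ge1$, set
\[
h(r)=1+\int_1^{\max\{r,1\}}s^{1-N}ds,\qquad
\cN_\nu(R)=\frac1\omega\int_1^R\frac{\nu(B_r)}{r^{N-1}}\,dr=\frac1\omega\int_{B_R}\big(h(R)-h(|x|)\big)\,d\nu .
\]
If $V\in L^1_\loc$ and $\Delta V$ is a Radon measure, then $\overline V$ is locally Lipschitz on $(0,\infty)$ and Jensen's formula holds:
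\begin{equation}\label{jensen}
\overline V(R)=\overline V(1)+\cN_{\Delta V}(R).
\end{equation}
Such a $V$ also belongs to $L^1_{\rho,\loc}$, because the local Newtonian potentials of $\rho$ are bounded.

Let $\kappa=1-h/h(\infty)$. Thus $\kappa=1$ if $N\le2$, and $\kappa\asymp(1+|x|)^{2-N}$ if $N\ge3$. For $\nu\ge0$,
\begin{equation}\label{bracket}
\frac{\cN_\nu(R)}{h(R)}\ \nearrow\ [\nu]:=\frac1\omega\int_{\R^N}\kappa\,d\nu\qquad\text{as }R\to\infty .
\end{equation}
In every dimension, \eqref{D} says that $[\varrho h^{1/m}]=\infty$.

\begin{den}[Profiles and growth classes]
For $n\ge1$, let $\Psi_n$ be the radial $C^1$ function such that
\[
\Psi_n=\tfrac1n\ \text{ in }B_n,\qquad\Delta\Psi_n=\varrho\,\Psi_n^{1/m}\ \text{ in }\{|x|>n\},
\]
and let $\Psi=\Psi_1$. We denote by $X$ the space of Radon measures $\mu$ with $\|\mu\|_X=\sup_{R\ge1}\cN_{|\mu|}(R)/\Psi(R)<\infty$, and we set $\ell(\mu)=\limsup_{R\to\infty}\cN_{|\mu|}(R)/\Psi(R)$.

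The class $Y$ consists of the locally bounded solutions such that, for all $0<\tau<S<T$,
\[
\sup_{0<t<S}\|\rho u(t)\|_X<\infty\qquad\text{and}\qquad|u|^m/\Psi\in L^\infty(\R^N\times(\tau,S)).
\]
\end{den}

The profiles exist globally because their equation is sublinear. A similar profile is used in \cite{GMP2}.

\subsection{Initial traces, uniqueness and existence}

\begin{thm}[Initial traces]\label{T-trace}
Assume \eqref{H}, and let $u\ge0$ be a solution of \eqref{eq}. If $N\le2$ or \eqref{D} holds, then $u$ has an initial trace. Whenever $u$ has a trace $\mu$, we have $\mu\in X$. Under \eqref{D}, moreover,
\[
\ell(\mu)\le(\Lambda m')^{m'}\,T^{-\frac1{m-1}} .
\]
\end{thm}

\begin{thm}[Sharp criterion for uniqueness]\label{T-uniq}
Assume \eqref{H}.
\begin{enumerate}[\rm(i)]
\item If \eqref{D} holds, two non-negative solutions with the same initial trace coincide. More generally, ordered traces give ordered solutions.
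\item If \eqref{D} fails, every measure which is the trace of a non-negative solution, including $\mu=0$, is the trace of infinitely many.
\end{enumerate}
\end{thm}

For $\mu\ge0$, let $\mathsf T(\mu)\in[0,\infty]$ be the supremum of the times $T$ for which \eqref{eq} has a non-negative solution with trace $\mu$. Let $\mathsf K(\mu)\in[0,\infty]$ be the infimum of the constants $K>0$ for which the problem
\begin{equation}\label{E}
\Delta V+\mu\le K\rho\,V^{1/m}\quad\text{in }\R^N,\qquad0\le V\in L^1_{\rho,\loc},
\end{equation}
has a solution. The following criterion is in the spirit of those of \cite{BP} for semilinear equations.

\begin{thm}[Existence and lifespan]\label{T-exist}
Assume \eqref{H}, and let $\mu\ge0$. Then
\[
\tfrac1{m-1}\,\mathsf K(\mu)^{-m}\le\mathsf T(\mu)\le(m')^m\,\mathsf K(\mu)^{-m}.
\]
If \eqref{D} and \eqref{M} hold, then $\mathsf T(\mu)>0$ if and only if $\mu\in X$, and
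\[
c\,\ell(\mu)^{1-m}\le\mathsf T(\mu)\le C\,\ell(\mu)^{1-m},
\]
where $c,C>0$ depend only on $N,m,\rho$.
\end{thm}

\subsection{Sign-changing solutions and data at infinity}

\begin{thm}[Sign-changing measures]\label{T-signed}
Assume \eqref{H}, \eqref{D} and \eqref{M}. Then $Y$ contains all non-negative solutions, and the following hold.
\begin{enumerate}[\rm(i)]
\item Every $u\in Y$ has an initial trace $\mu\in X$, and $\rho u^\pm(t)\to\mu^\pm$ weakly$^*$ as $t\to0$.
\item If $u,v\in Y$ have traces $\mu\le\nu$, then $u\le v$. In particular, a solution in $Y$ is determined by its trace.
\item Every $\mu\in X$ is the trace of some $u\in Y$, for each $T<c\,\ell(\mu)^{1-m}$.
\end{enumerate}
\end{thm}

For instance, let $\rho=1$ and $N\ge1$. Then each finite signed measure is the trace of at most one solution that belongs to $L^\infty((0,T);L^1(\R^N))$ and is bounded away from $t=0$.

\begin{thm}[Data at infinity]\label{T-infty}
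Assume \eqref{H}, and suppose that \eqref{D} fails. If a solution $u\ge0$ has an initial trace $\mu$, then $[\mu]<\infty$ and the limit
\[
b(t)=\lim_{R\to\infty}\frac1{h(R)}\fint_{\partial B_R}\int_0^tu^m\,ds
\]
defines a non-decreasing, left-continuous function $b:(0,T)\to[0,\infty)$. Conversely, every pair $(\mu,b)$ with $\mu\ge0$ and these properties arises from a non-negative solution. If $N\ge2$, this solution is unique.
\end{thm}

\subsection{Discussion of optimality and comparison with known results}

\subsubsection{Power weights}
Let $\varrho=r^{-\gamma}$ with $\gamma\in\R$. Then \eqref{M} holds, and \eqref{D} means $\gamma\le\gamma_N$, where $\gamma_N=2$ for $N\ge2$ and $\gamma_1=1+1/m$. We have:
\[
\begin{array}{l|l|l}
&\text{order of }\Psi(R)&\mu\in X\\ \hline
\gamma<\gamma_N&R^{(2-\gamma)m'}&|\mu|(B_R)=O\big(R^{N-\gamma+\frac{2-\gamma}{m-1}}\big)\\
\gamma=2,\ N\ge3&(\log R)^{m'}&\int_{B_R}(1+|x|)^{2-N}d|\mu|=O\big((\log R)^{m'}\big)\\
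\gamma=2,\ N=2&(\log R)^{2m'}&|\mu|(B_R)=O\big((\log R)^{2m'-1}\big)\\
\gamma=\gamma_1,\ N=1&R(\log R)^{m'}&|\mu|(B_R)=O\big((\log R)^{m'}\big)\\
\gamma>\gamma_N&h(R)&\int\kappa\,d|\mu|<\infty
\end{array}
\]
Indeed, in the first four rows the listed function $y$ satisfies $\Delta y\asymp\varrho y^{1/m}$ for large $R$ and $y/h\to\infty$. The proof of Lemma \ref{profile}(ii), applied in both directions, then gives $\Psi\asymp y$. The last row is Lemma \ref{profile}(i), and the first row contains the class of \cite{GMPS}.

For $\rho\asymp|x|^{-2}(\log|x|)^{-\beta}$ at infinity, uniqueness holds exactly when $\beta\le1$ if $N\ge3$, and exactly when $\beta\le1+1/m$ if $N=2$.

\subsubsection{Radial comparability cannot be dropped}
Let $N\ge2$ and $\rho(x)=(1+|x_1|)^{-\gamma}$, with $1+1/m<\gamma<2$. Then $(1+|x|)^{-\gamma}\le\rho\le1$, and both bounds satisfy \eqref{D}. Nevertheless, Theorem \ref{T-uniq}(ii) in dimension one gives non-zero solutions $u(x_1,t)\ge0$ with zero trace.

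\subsubsection{What is not covered}
If $N\ge3$ and \eqref{D} fails, there are solutions without a trace, such as $t^{-1/(m-1)}W^{1/m}$, where $W>0$ solves $-(m-1)\Delta W=\rho W^{1/m}$ (see \cite{BK}). We do not classify them. For $N=1$, uniqueness in Theorem \ref{T-infty} would require one datum for each end of the line, which we do not pursue. We do not know whether \eqref{M} is needed for uniqueness with sign-changing data.

\subsection{Organization of the paper}
Section \ref{S-local} collects local tools. Section \ref{S-trace} contains the growth estimates and the proof of Theorem \ref{T-trace}. Theorems \ref{T-uniq}(i) and \ref{T-exist} are proved in Section \ref{S-uniq}, and Theorem \ref{T-signed} in Section \ref{S-signed}. Section \ref{S-infty} proves Theorem \ref{T-infty}, which implies Theorem \ref{T-uniq}(ii).

\section{Local estimates and comparison of potentials: proofs}\label{S-local}

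\subsection{Local regularity and compactness}
We take from \cite{GMPS} the following purely local results.

\begin{pro}[{\cite[Theorems 2.12 and 2.14, Corollary 2.16, Lemma 4.4]{GMPS}}]\label{local}
Assume \eqref{old}, and consider solutions in $\Omega\times(0,T)$.
\begin{enumerate}[\rm(a)]
\item Non-negative solutions are locally bounded.
\item If $u$ is locally bounded, then $u^m\in L^2_\loc((0,T);H^1_\loc)\cap H^1_\loc((0,T);L^2_{\rho,\loc})$. If $\Omega=B_R$ with $R>1$, a family that is locally uniformly bounded has $u^m$ bounded in $H^1_\loc(\Omega\times(0,T))$.
\item Let $u$ be locally bounded, $R\ge1$, $B_{2R}\Subset\Omega$ and $0<t_1<t_2<t_3<T$. If $\int_{B_{2R}}|u(t)|\rho\le M$ on $(t_1,t_3)$, then
\[
\|u\|_{L^\infty(B_R\times(t_2,t_3))}\le C\Big(M^{1+\eps}(t_3-t_1)^{\frac\eps{m-1}}+(t_2-t_1)^{-\frac1{m-1}}\Big),
\]
where $\eps=\eps(N,m,\gamma)>0$ and $C=C(N,m,\gamma,\underline C,\overline C,R)$.
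\end{enumerate}
\end{pro}

These statements remain true under \eqref{H}. For $N\ge3$, we can modify $\rho$ outside any given ball so that \eqref{old} holds with $\gamma=\gamma_0$. For $N\le2$, we first regard $u$ and $\rho$ as functions on $\R^3$ that do not depend on the additional variables.

By (b), a locally bounded solution has a representative such that $t\mapsto u(x,t)$ is continuous for a.e.\ $x$. In particular $u\in C((0,T);L^1_{\rho,\loc})$.

\begin{lem}[Kato's inequality]\label{kato}
If $u,v$ are locally bounded solutions in $\Omega\times(0,T)$ and $0<s<t<T$, then
\[
\rho\,(u-v)^+(t)\le\rho\,(u-v)^+(s)+\Delta\int_s^t(u^m-v^m)^+\qquad\text{in }\mathcal D'(\Omega).
\]
\end{lem}

\begin{proof}
We double the time variable, as in \cite{Otto}. Let $j_\eps$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\eps,\infty)$. Put $\beta_\eps(a,k)=\int_k^aj_\eps(r^m-k^m)\,dr$.

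Let $k=k(x)$ be locally bounded with $k^m\in H^1_\loc$. The function
\[
u\,j_\eps(u^m-k^m)-\beta_\eps(u,k)=\int_{k^m}^{u^m}z^{1/m}j_\eps'(z-k^m)\,dz
\]
is a $C^1$ function of $u^m$, so its time derivative is $u\,\partial_tj_\eps(u^m-k^m)$. Testing the equation with $j_\eps(u^m-k^m)\psi$, where $\psi\ge0$ is a test function, therefore gives
\[
\iint-\rho\,\beta_\eps(u,k)\,\psi_t+\nabla u^m\cdot\nabla\big(j_\eps(u^m-k^m)\psi\big)=0 .
\]
We take $\psi=\psi(x,t,s)$ and use this identity for $u(t)$ with $k=v(s)$, and for $-v(s)$ with $k=-u(t)$. We integrate in the remaining time variable, add, discard the non-negative term containing $j_\eps'$, and let $\eps\to0$:
\[
\iiint\rho\,(u(t)-v(s))^+(\psi_t+\psi_s)+(u^m(t)-v^m(s))^+\Delta\psi\ge0 .
\]
Concentrating $\psi$ on $t=s$ gives $\rho\,\partial_t(u-v)^+\le\Delta(u^m-v^m)^+$. The claim follows by continuity in time.
\end{proof}

\begin{lem}[Compactness up to the initial time]\label{compact}
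Let $u_n$ be locally bounded solutions in $B_n\times(0,T)$. Suppose that
\[
\limsup_{n\to\infty}\sup_{0<t<S}\int_{B_R}|u_n(t)|\rho<\infty\qquad\text{for all }R>0,\ S<T .
\]
Then, for all $R>0$,
\begin{equation}\label{layer}
\lim_{t\to0}\limsup_{n\to\infty}\int_0^t\int_{B_R}|u_n|^m=0 .
\end{equation}
A subsequence converges in $C((0,T);L^1_{\rho,\loc})$, locally boundedly, to a solution $u$, and $\int_0^tu_n^m\to\int_0^tu^m$ in $L^1_\loc$. If $u_n$ has trace $\mu_n$ and $\mu_n\to\mu$ weakly$^*$, then $u$ has trace $\mu$.
\end{lem}

\begin{proof}
Let $R\ge1$, $\eps\in(0,1/2)$, $\eps\le|x|\le R$ and $r\le\eps/4$. We apply Proposition \ref{local}(c), with $\gamma=0$, to the rescaled solution $r^{-2/(m-1)}u_n(x+ry,t)$. For small $t$ and large $n$ this gives
\[
|u_n(t)|\le C_\eps\,r^{\frac2{m-1}}\big(r^{-p}+t^{-\frac1{m-1}}\big)\qquad\text{in }B_r(x),
\]
with $p=p(N,m)>0$. We choose $r=\eps t^\delta/4$, where $\delta=1/(p(m-1))$. Then $|u_n|^{m-1}\le C_\eps t^{2\delta-1}$, and the bound on the mass yields
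\[
\int_0^t\int_{B_R\setminus B_\eps}|u_n|^m\le C_\eps t^{2\delta}.
\]

By Lemma \ref{kato}, $Z=\int_s^t|u_n|^m$ satisfies $-\Delta Z\le\rho|u_n(s)|$. Fix $0\le\varphi\in C_c^\infty(B_2)$ with $\Delta\varphi\le-1$ in $B_1$. Testing with $\eps^2\varphi(x/\eps)$ gives
\[
\int_{B_\eps}Z\le C\int_{B_{2\eps}\setminus B_\eps}Z+C\eps^2 .
\]
We let $s\to0$, then $t\to0$, then $\eps\to0$, and obtain \eqref{layer}.

Compactness for positive times follows from Proposition \ref{local}(b),(c) and the Rellich and Arzel\`a--Ascoli theorems. Finally, \eqref{layer} allows us to pass to the limit in
\[
\int\varphi\,u_n(t)\rho=\int\varphi\,d\mu_n+\int_0^t\int u_n^m\,\Delta\varphi,\qquad\varphi\in C_c^\infty,
\]
and then to let $t\to0$. The bound on the mass extends the conclusion to $\varphi\in C_c$.
\end{proof}

\subsection{Potentials}
Let $u\ge0$ be a solution. Fix $t_0$, choose any solution of $\Delta P(t_0)=\rho u(t_0)$, and set $P(t)=P(t_0)+\int_{t_0}^tu^m$. We call $P$ a \emph{potential} of $u$. It satisfies
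\[
\Delta P(t)=\rho u(t)\quad\text{for every }t,\qquad P_t=u^m .
\]
Since $\rho\in L^p_\loc$ for some $p>\max\{N/2,1\}$, each $P(t)$ is continuous. Moreover, $P$ is subharmonic in $x$, and it is non-decreasing and locally Lipschitz in $t$.

A continuous function $Q$ will be called a \emph{supersolution} if there is a locally bounded $w\ge0$ with the following two properties:
\begin{itemize}
\item $\Delta Q(t)\le\rho w(t)$ for every $t$;
\item for a.e.\ $x$, $w(x,\cdot)$ is continuous, $Q(x,\cdot)$ is $C^1$, and $Q_t\ge w^m$.
\end{itemize}

\begin{lem}[Comparison of potentials]\label{comp}
Let $B$ be a ball. Let $P$ be a potential and $Q$ a supersolution in $B\times(t_1,t_2)$, both continuous on the closure. If $P\le Q$ on the parabolic boundary, then $P\le Q$.
\end{lem}

\begin{proof}
Let $E=P-Q$, and let $c$ be its maximum on the parabolic boundary. We prove that $E\le c$. By continuity it suffices to do so on compact subcylinders. We may thus assume that $u$ and $w$ are bounded and that the regularity in time holds on $[t_1,t_2]$.

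Let $F(x)=\max_tE(x,t)$, and suppose that the open set $O=\{F>c\}$ is not empty. Take finite sets $D_n$ increasing to a dense subset of $[t_1,t_2]$. Let $F_n(x)=\max_{t\in D_n}E(x,t)$, and let $s_n(x)$ be the least maximizer. Then $F_n\to F$ uniformly. The elliptic Kato inequality for a maximum of finitely many functions gives
\[
\Delta F_n\ge\rho(x)\,(u-w)(x,s_n(x)).
\]
If $x\in O$, every accumulation point $s$ of $s_n(x)$ maximizes $E(x,\cdot)$, and $s>t_1$. For a.e.\ such $x$ it follows that $E_t(x,s)\ge0$, and hence $u(x,s)\ge w(x,s)$. Therefore $\liminf_n(u-w)(x,s_n(x))\ge0$ a.e.\ in $O$. By Fatou's lemma, $F$ is subharmonic in $O$. Since $F=c$ on $\partial O$, this contradicts the maximum principle.
\end{proof}

We shall also use the Dirichlet problem in a ball $B$, whose Green operator is denoted by $G_B$. For $f\in L^\infty(B)$ and $\tau>0$, the resolvent equation $\rho(g-f)=\tau\Delta(g^m)$, $g^m\in H^1_0(B)$, is solved by convex minimization. The map $f\mapsto g$ is an order-preserving contraction in $L^1_\rho(B)$, and $\|g\|_\infty\le\|f\|_\infty$. The domain of the operator is dense, since it contains every $g$ with $g^m\in C_c^\infty(B)$.

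By the Crandall--Liggett theorem \cite{CL}, the implicit Euler scheme converges to a bounded function $u(t)=\mathcal S^B_tf$ in $C([0,\infty);L^1_\rho(B))$. The map $\mathcal S^B_t$ is odd and preserves order, and the scheme gives in the limit
\begin{equation}\label{dir}
\int_0^tu^m=G_B\big(\rho f-\rho u(t)\big).
\end{equation}
Thus $u$ is a solution in $B$. If $f\ge0$, then $-G_B(\rho u(t))$ is a potential of $u$, continuous on $\overline B\times[0,\infty)$.

\section{Growth estimates and initial traces: proofs}\label{S-trace}

\begin{lem}[The profiles]\label{profile}
\begin{enumerate}[\rm(i)]
\item We have $\Psi_n\ge c_nh$ and $\Psi\le C(1+\cN_\varrho)^{m'}$. If \eqref{D} holds, then $\Psi_n/h\to\infty$. Otherwise $\Psi\asymp h$.
\item Let $y\ge0$ be continuous on $[1,\infty)$, with $y\le C_0h+K\cN_{\varrho y^{1/m}}$. Then $y=O(\Psi_n)$. Under \eqref{D}, $\limsup y/\Psi_n\le K^{m'}$. In particular, $\limsup\Psi/\Psi_n\le1$ under \eqref{D}.
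\item If $V$ solves \eqref{E} with $\mu\ge0$, then $\overline V+\cN_\mu=O(\Psi)$. Under \eqref{D}, $\ell(\mu)\le(\Lambda K)^{m'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The flux $r^{N-1}\Psi_n'$ is non-decreasing, and it is positive for $r>n$. Hence $\Psi_n\ge c_nh$. By \eqref{jensen},
\[
\Psi=1+\cN_{\varrho\Psi^{1/m}}\le1+\Psi^{1/m}\cN_\varrho ,
\]
which gives the upper bound. Under \eqref{D}, formula \eqref{bracket} shows that $\Psi_n/h\to\infty$. If \eqref{D} fails, then $A(R)=\max_{[1,R]}\Psi/h$ satisfies $A\le1+[\varrho h^{1/m}]A^{1/m}$, so it is bounded.

(ii) Let $A(R)=\max_{[1,R]}y/\Psi_n$. The part of $\varrho y^{1/m}$ in a fixed ball contributes $O(h)$ to $\cN_{\varrho y^{1/m}}$. Hence $A\le C+KA^{1/m}$, and $A$ is bounded. Under \eqref{D} we have $h=o(\Psi_n)$, so $L=\limsup y/\Psi_n$ satisfies $L\le KL^{1/m}$.

(iii) The distribution $\Delta V$ is a Radon measure. By \eqref{jensen}, \eqref{H} and the concavity of $z^{1/m}$, the function $y=\overline V+\cN_\mu$ satisfies the hypothesis of (ii), with $\Lambda K$ in place of $K$.
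\end{proof}

Let $u\ge0$ be a solution with potential $P$. The decreasing limit $P_0=\lim_{t\to0}P(t)$ is either subharmonic or identically $-\infty$.

\begin{lem}[The elliptic inequality]\label{ell}
The solution $u$ has an initial trace $\mu$ if and only if $P_0\not\equiv-\infty$. In that case $\mu=\Delta P_0$ and $U(t)=P(t)-P_0$. Moreover, for $S<T$, the function
\[
V=\int_0^S(1-t/S)^{m'}u^m\,dt
\]
solves \eqref{E} with $K=m'S^{-1/m}$. In particular, $\overline{U(t)}=O(\Psi)$ for all $t<T$.
\end{lem}

\begin{proof}
If $P_0\not\equiv-\infty$, then $P(t)\to P_0$ in $L^1_\loc$. So $\rho u(t)\to\Delta P_0$ in distributions, and weakly$^*$ by positivity. Conversely, if $u$ has a trace, its local masses are bounded as $t\to0$. Then \eqref{layer}, for a constant sequence, shows that $U(t)\in L^1_\loc$, so $P_0\not\equiv-\infty$.

Let $\xi=(1-t/S)^{m'}$, so that $-\xi'=(m'/S)\,\xi^{1/m}$. The equation and H\"older's inequality give
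\[
\Delta V+\mu=\rho\int_0^S(-\xi')\,u\,dt\le m'S^{-1/m}\rho\,V^{1/m}.
\]
Also $V\le P(S)-P_0\in L^1_{\rho,\loc}$. The last claim follows from Lemma \ref{profile}(iii), because $U(t)\le CV$ for $t<S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-trace}]
The bounds on $\mu$ follow from Lemmas \ref{ell} and \ref{profile}(iii). It remains to exclude $P_0\equiv-\infty$ when $N\le2$ or \eqref{D} holds. In both cases $\Psi$ is unbounded, and hence so is $\cN_\varrho$.

Fix $t_0<T$ and $R>1$. Let $\mathcal H$ be harmonic in $B_R$ and equal to $P(t_0)$ on $\partial B_R$, and let $\zeta=G_{B_R}\varrho$. Then $\zeta=\cN_\varrho(R)$ on $\overline B_1$. As in \cite{BK}, we have $-\Delta(\zeta^{m'})\le m'\rho\,\zeta^{m'/m}$. Therefore, if $c=c(m)>0$ is small,
\[
Q=\mathcal H-c\,(t+\eps)^{-\frac1{m-1}}\zeta^{m'}
\]
is a supersolution, with $w=cm'(t+\eps)^{-1/(m-1)}\zeta^{m'/m}$.

On $\partial B_R\times(0,t_0]$ we have $P\le Q$. If $P_0\equiv-\infty$, Dini's theorem gives $P(\tau)\le Q(\tau)$ on $\overline B_R$ for all small $\tau$. We apply Lemma \ref{comp}, let $\eps\to0$ and average on $\partial B_1$:
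\[
\overline{P(t)}(1)\le\overline{P(t_0)}(R)-c\,t^{-\frac1{m-1}}\cN_\varrho(R)^{m'},\qquad0<t<t_0 .
\]
The measure $\rho u(t_0)$ is the trace of $u(t_0+\cdot)$, so it lies in $X$. By \eqref{jensen} and Lemma \ref{profile}(i), $\overline{P(t_0)}(R)\le C(1+\cN_\varrho(R))^{m'}$. For a fixed small $t$, the right-hand side above thus tends to $-\infty$ as $R\to\infty$, which is impossible.
\end{proof}

For uniqueness we need to control means on balls, and not only on whole spheres. This is possible along suitable radii, whose choice is reminiscent of the Wiman--Valiron method \cite{Hay}.

\begin{lem}[Good radii]\label{radii}
Assume \eqref{D}, and let $V$ solve \eqref{E} with $\mu\ge0$. There exist $C>0$, $R_i\to\infty$ and $\delta_i>0$ such that
\[
\fint_{B_{\delta_i}(x)}V\le C\,\Psi(R_i)\qquad\text{whenever }|x|=R_i .
\]
\end{lem}

\begin{proof}
We know that $\overline V\le C\Psi$ on $[1,\infty)$. If $N=1$, then $V$ is continuous and $V(\pm R)\le2\overline V(R)$, so the claim is clear. Let $N\ge2$.

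\smallskip\noindent\textbf{Step 1: A slowly varying scale.}
Let $L>1$ be a constant, to be chosen in terms of $N$. For $r\ge1$, define the continuous function $d(r)>0$ by $\Psi(r+d(r))=L\Psi(r)$. If $d(R_i)\ge R_i/10$ along a sequence $R_i\to\infty$, we take $\delta_i=R_i/10$ and are done. So assume that $d(s)\le s/10$ for $s\ge r_0$, and put
\[
D(r)=\max_{s\ge r_0}\big(d(s)-\tfrac14|r-s|\big),\qquad r\ge r_0 .
\]
Then $D$ is $\frac14$-Lipschitz and $d(r)\le D(r)\le r/10$. If the maximum is attained at $s$, then $D(s)=d(s)$ and $|r-s|\le2s/5$. Hence $D=d$ at arbitrarily large points.

Let $r_{j+1}=r_j+D(r_j)$. Then $r_j\to\infty$ and $\Psi(r_{j+1})\ge L\Psi(r_j)$. On $[r_j,r_{j+3}]$ we have $r\asymp r_j$ and $D(r)\asymp D(r_j)$, with absolute constants.

\smallskip\noindent\textbf{Step 2: Angular means.}
For a unit vector $e$ and $0<\alpha\le1$, let $\chi(\sigma)=c_\alpha(1+\alpha^{-2}|\sigma-e|^2)^{-N}$ be a probability density on the unit sphere. We have $c_\alpha\asymp\alpha^{1-N}$ and $|\Delta_\sigma\chi|\le C_N\alpha^{-2}\chi$. Hence the locally Lipschitz radial function $f_{e,\alpha}(r)=\int V(r\sigma)\chi(\sigma)\,d\sigma$ satisfies
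\begin{equation}\label{ang}
\Delta f_{e,\alpha}\le C_N(r\alpha)^{-2}f_{e,\alpha}+\Lambda K\varrho\,f_{e,\alpha}^{1/m}\qquad\text{for }r>1 .
\end{equation}
Changing $\alpha$ by a bounded factor changes $f_{e,\alpha}$ by a bounded factor. Set
\[
f(r)=\sup_ef_{e,D(r)/r}(r),\qquad a_j=\sup_{[r_j,r_{j+1}]}f/\Psi<\infty .
\]
We claim that the sequence $a_j$ is bounded.

Fix $R\in[r_{j+2},r_{j+3}]$ and $e$. Let $y=f_{e,D(R)/R}$ and $A=\max\{a_j,a_{j+1},a_{j+2}\}$. On $J=[r_j,R]$ we have $y\le C_NA\Psi$. By \eqref{ang}, with $\mathcal L=\Delta-C_ND(r_j)^{-2}$ for a suitable $C_N$, the function
\[
z=y+C_1A^{1/m}\big(\Psi(R)-\Psi\big)
\]
satisfies $\mathcal Lz\le0$ in $J$, where $C_1=C_1(N,m,\Lambda,K)$. So $z$ lies above the radial solution $z_0$ of $\mathcal Lz_0=0$ with $z_0(r_j)=0$ and $z_0(R)=y(R)$.

The interval $J$ has length at most $CD(r_j)$, and $D(r_j)\le r_j/10$. By Gronwall's inequality, $z_0(r)\asymp z_0'(r_j)(r-r_j)$ on $J$, with constants depending only on $N$. Thus $z_0(r_{j+1})\ge c_Ny(R)$, and
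\[
c_N\,y(R)\le y(r_{j+1})+C_1A^{1/m}\Psi(R)\le\big(C_NL^{-1}A+C_1A^{1/m}\big)\Psi(R).
\]
We choose $L=2C_N/c_N$. Then $a_{j+2}\le\frac12A+CA^{1/m}\le\frac34A+C'$, which proves the claim.

\smallskip\noindent\textbf{Step 3: Conclusion.}
Take $R_i\to\infty$ with $D(R_i)=d(R_i)$, and let $\delta_i=D(R_i)/2$. For $|x|=R_i$,
\[
\fint_{B_{\delta_i}(x)}V\le C\sup_{|r-R_i|\le\delta_i}f(r)\le C\,\Psi(R_i+d(R_i))=CL\,\Psi(R_i).\qedhere
\]
\end{proof}

\section{Uniqueness and existence: proofs}\label{S-uniq}

\subsection{Uniqueness without growth assumptions}\label{SS-uniq}
Let $u,v\ge0$ be solutions with the same trace. After adding a harmonic function to one of them, we may assume that their potentials $P_u,P_v$ have the same limit $P_0$ at $t=0$. This holds at every point, because subharmonic functions that agree a.e.\ agree everywhere.

Fix $0<\tau<S<T$ and $\theta>1$. Define $t^*$ by $\theta t^*+\tau=S$, and set
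\[
E(t)=P_v(t)-P_u(\theta t+\tau),\qquad0<t\le t^* .
\]
If $E\le0$ for all such choices, then $P_v\le P_u$. By symmetry $P_v=P_u$, and so $u=v$.

As $t\to0$, the continuous functions $(P_v(t)-P_u(\tau))^+$ decrease to $0$, and they dominate $E^+(t)$. By Dini's theorem,
\begin{equation}\label{dini}
E^+(t)\to0\quad\text{locally uniformly as }t\to0 .
\end{equation}
The next lemma does not use \eqref{D}.

\begin{lem}[Two barriers]\label{barriers}
\begin{enumerate}[\rm(i)]
\item Let $g\ge0$ be continuous on $\R^N$, with $E(t)\le g$ for all $t\in(0,t^*]$. Then $E(x,t)\le\fint_{B_r(x)}g$ for all $x$, $t$ and $r>0$.
\item Define $\eps\in(0,1)$ by $(1-\eps)^{1-m}=\theta$. Let $\phi>0$ solve $\phi'=\eps^{1-m}\phi^m$ on $[t_1,t_2]\subset[0,t^*]$. Suppose that $t_1=0$ or $E(t_1)\le0$. If $E\le\phi\Psi_n$ on $\partial B_R\times(t_1,t_2]$, then $E\le\phi\Psi_n$ in $B_R\times(t_1,t_2]$.
\end{enumerate}
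\end{lem}

\begin{proof}
(i) Let $\mathcal H\ge0$ be harmonic in $B_r(x)$ with boundary values $g$. Since $\theta>1$, the function $P_u(\theta t+\tau)+\mathcal H+c$ is a supersolution for every $c>0$. Lemma \ref{comp} and \eqref{dini} give $E\le\mathcal H$. Thus $E(x,t)\le\fint_{\partial B_r(x)}g$, and we average over the radii.

(ii) Put
\[
Q=P_u(\theta t+\tau)+\phi\Psi_n,\qquad w=u(\theta t+\tau)+\phi\Psi_n^{1/m}.
\]
Then $\Delta Q\le\rho w$. By convexity,
\[
w^m\le(1-\eps)^{1-m}u^m(\theta t+\tau)+\eps^{1-m}\phi^m\Psi_n=Q_t .
\]
So $Q$ is a supersolution, and Lemma \ref{comp} applies. If $t_1=0$, we start from a small positive time, using \eqref{dini} and $\phi\Psi_n\ge\phi(0)/n$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{T-uniq}(i)]
Take $g=(P_v(S)-P_u(\tau))^+$. Then $g\le P_v(S)-P_0\le CV$, where $V$ is given by Lemma \ref{ell}, applied to $v$ with a time larger than $S$. By Lemmas \ref{barriers}(i) and \ref{radii}, there is $A>0$ such that
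\[
E\le A\,\Psi(R_i)\qquad\text{on }\partial B_{R_i}\times(0,t^*].
\]
By Lemma \ref{profile}(ii), for each $n$ we have $\Psi(R_i)\le2\Psi_n(R_i)$ for all large $i$.

Suppose that $t_1=0$ or $E(t_1)\le0$. The solution of $\phi'=\eps^{1-m}\phi^m$ with $\phi(t_1)=2A$ stays below $4A$ for a time $\delta=\delta(A,\eps,m)>0$. We apply Lemma \ref{barriers}(ii) and let $i\to\infty$. This gives
\[
E\le4A\,\Psi_n\qquad\text{in }\R^N\times\big(t_1,\min\{t_1+\delta,t^*\}\big].
\]
As $n\to\infty$, $\Psi_n\to0$ pointwise, so $E\le0$ there. After finitely many steps, $E\le0$ on $(0,t^*]$.
\end{proof}

\subsection{Existence and ordering}

\begin{pro}[Construction of solutions]\label{construct}
Let $V$ solve \eqref{E} for a measure $\nu\ge0$, and let $T=K^{-m}/(m-1)$. There is a solution $w\ge0$ on $(0,T)$ with trace $\nu$ such that
\begin{equation}\label{Ubound}
\int_0^tw^m\le(1-t/T)^{-\frac1{m-1}}\,V .
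\end{equation}
If $\mu_1\le\mu_2$ and $|\mu_i|\le\nu$, there are solutions $u_1\le u_2$ with traces $\mu_i$ and $|u_i|\le w$. They are non-negative if $\mu_1\ge0$.
\end{pro}

\begin{proof}
Let $\eta_\eps$ be standard mollifiers, and put
\[
e_\eps=K\Big((\rho V^{1/m})*\eta_\eps-\rho\,(V*\eta_\eps)^{1/m}\Big)^+ .
\]
This function is locally bounded and tends to $0$ a.e. It is dominated by $K(\rho V^{1/m})*\eta_\eps$, which converges in $L^1_\loc$. So $e_\eps\to0$ in $L^1_\loc$. Choose $\eps_n\to0$ with $\|G_{B_n}e_{\eps_n}\|_{L^1(B_n)}\le1/n$, and set
\[
V_n=V*\eta_{\eps_n}+G_{B_n}e_{\eps_n},\qquad\nu_n=\nu*\eta_{\eps_n}.
\]
Then $V_n\ge0$ is continuous on $\overline B_n$, $V_n\to V$ in $L^1_\loc$, and $\Delta V_n+\nu_n\le K\rho V_n^{1/m}$ in $B_n$.

Let $w_n=\mathcal S^{B_n}_t(\nu_n/\rho)$, with potential $P=-G_{B_n}(\rho w_n)$. The function $\phi=(1-t/T)^{-1/(m-1)}\ge1$ satisfies $\phi'=K^m\phi^m$. For $Q=P(0)+\phi V_n$ we have
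\[
\Delta Q\le\phi\,(\nu_n+\Delta V_n)\le\rho\,K\phi V_n^{1/m},\qquad Q_t=\big(K\phi V_n^{1/m}\big)^m .
\]
Thus $Q$ is a supersolution, and Lemma \ref{comp} gives $\int_0^tw_n^m\le\phi V_n$.

Since $\rho w_n(t)=\nu_n+\Delta\int_0^tw_n^m$, the local masses of $w_n$ are bounded. The solutions $\mathcal S^{B_n}_t\big((\mu_i*\eta_{\eps_n})/\rho\big)$ are ordered and lie between $-w_n$ and $w_n$. We conclude by Lemma \ref{compact}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T-uniq}(i)]
Let $u,v\ge0$ have traces $\mu\le\nu$. By Lemma \ref{ell}, problem \eqref{E} is solvable for $\nu$. Proposition \ref{construct} and uniqueness give $u\le v$ for small times. If $u\le v$ on $(0,t_1)$ with $t_1<T$, then $u(t_1)\le v(t_1)$ by continuity, and the argument can be restarted at $t_1$. Hence $u\le v$ on $(0,T)$.
\end{proof}

\begin{lem}[Doubling]\label{doubling}
Assume \eqref{M}. For all $R\ge1$,
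\[
\Psi(2R)\le C\,\Psi(R),\qquad R^2\rho\le C\,\Psi(R)^{1/m'}\quad\text{a.e. in }B_{2R}\setminus B_{R/2},
\]
where $C$ depends only on $N,m,\rho$.
\end{lem}

\begin{proof}
We may assume that $R\ge4$. Let $a=\varrho(R/2)$. By \eqref{M}, $\varrho\ge ca$ on $(R/4,R/2]$ and $\varrho\le Ca$ on $[R/2,2R]$.

Put $F=r^{N-1}\Psi'$ and $z=\Psi-\Psi(R/4)$. On $(R/4,R/2)$ we have $z>0$ and $FF'\ge cR^{2N-2}a\,z^{1/m}z'$. Hence $(z')^2\ge ca\,z^{1+1/m}$. Integrating, we find $aR^2\le Cz(R/2)^{1/m'}$, which is the second claim.

Since $F$ is non-decreasing, $R^{2-N}F(R/2)\le C\Psi(R)$. Also $F(2R)\le F(R/2)+CR^Na\,\Psi(2R)^{1/m}$. Therefore
\[
\Psi(2R)\le\Psi(R)+CR^{2-N}F(2R)\le C\,\Psi(R)+C\,\Psi(R)^{1/m'}\Psi(2R)^{1/m},
\]
and Young's inequality gives the first claim.
\end{proof}

\begin{lem}[Solving the elliptic inequality]\label{makeV}
Assume \eqref{M}. Let $\mu\ge0$ satisfy $\cN_\mu\le L\Psi+L'$, with $L>0$ and $L'\ge0$. Then \eqref{E} has a solution with $K=CL^{1/m'}$, where $C=C(N,m,\rho)$. Its $L^1(B_R)$ norm is bounded in terms of $N,m,\rho,R,L,L'$.
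\end{lem}

\begin{proof}
For $y\in\R^N$, put $r_y=1+|y|/2$. Let $\Gamma_y$ be the Newtonian potential of $\delta_y$ minus that of the uniform probability measure on $B_{r_y}(y)$. It is non-negative, vanishes outside that ball, and has integral $C_Nr_y^2$.

Let $V_1=\int\Gamma_y\,d\mu(y)$. Only the points $y\in B_{2r+2}$ contribute to $V_1$ in $B_r$, so $V_1\in L^1_\loc$. Moreover,
\[
\Delta V_1+\mu\le f(x):=\int\frac{\mathbf 1_{\{||x|-|y||<r_y\}}}{|B_{r_y}|}\,d\mu(y).
\]
The function $f$ is radial and locally bounded. It satisfies $f\le C\mu(B_4)$ in $B_1$ and $\int_{B_r}f\le C\mu(B_{2r+2})$.

Let $W$ be the radial solution of $\Delta W=f$ with $W(0)=0$. It is non-decreasing, and by \eqref{jensen} we have $W(R)\le C\cN_\mu(8R)$ for $R\ge1$. Lemma \ref{doubling} gives $W\le C_1(L\Psi+L')$ in $\R^N$. Hence
\[
V=V_1-W+C_1(2L\Psi+L')
\]
satisfies $V\ge C_1L\Psi$ and
\[
\Delta V+\mu\le2C_1L\,\varrho\,\Psi^{1/m}\le2(C_1L)^{1/m'}\rho\,V^{1/m}.\qedhere
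\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-exist}]
The first assertion follows from Proposition \ref{construct} and Lemma \ref{ell}. Under \eqref{M}, Lemma \ref{makeV} applies to $\mu\in X$ with any $L>\ell(\mu)$, so $\mathsf K(\mu)\le C\ell(\mu)^{1/m'}$. This gives the lower bound for $\mathsf T(\mu)$ in terms of $\ell(\mu)$. The upper bound, and the necessity of $\mu\in X$, are contained in Theorem \ref{T-trace}.
\end{proof}

\section{Sign-changing measures: proofs}\label{S-signed}

In this section we assume \eqref{H}, \eqref{D} and \eqref{M}, and we put $\delta=2/(N(m-1)+2m)$. We call a locally bounded solution $u$ \emph{tame} if, for each $S<T$, the function $\int_0^S|u|^m$ is locally integrable with spherical means $O(\Psi)$, and
\begin{equation}\label{tame}
|u|^m\le C\,t^{-(1-\delta)m'}\,\Psi\qquad\text{a.e. in }\{|x|\ge1\}\times(0,S).
\end{equation}
If $u$ is tame or belongs to $Y$, then $u(\tau+\cdot)$ is tame for every $\tau\in(0,T)$.

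\begin{lem}[Pointwise bounds]\label{pointwise}
Every non-negative solution is tame and belongs to $Y$.
\end{lem}

\begin{proof}
The condition on $\int_0^Su^m$ is contained in Lemma \ref{ell}. As in \cite{BC}, we compare $u$ with the solution $\lambda u(x,\lambda^{m-1}t)$, $\lambda>1$. Theorem \ref{T-uniq}(i) shows that $t^{1/(m-1)}u$ is non-decreasing in $t$. Fix $S<S'<T$. For $t<S$, it follows that $z=u^m(t)$ satisfies
\[
-\Delta z\le\frac{\rho\,z^{1/m}}{(m-1)t},\qquad z\le\frac Ct\,U(S').
\]

Let $|x|=R\ge1$ and $r=\vartheta R$, with $\vartheta\le1/2$. By Lemma \ref{doubling}, $-\Delta z\le az^{1/m}$ in $B_r(x)$, where $a=CR^{-2}\Psi(R)^{1/m'}/t$. By Young's inequality, $\tilde z=z+(ar^2)^{m'}$ satisfies $-\Delta\tilde z\le r^{-2}\tilde z$. So $\tilde z(y)\cosh(s/r)$ is subharmonic in the $N+1$ variables $(y,s)$. At Lebesgue points $x$ we obtain
\[
z(x)\le C\fint_{B_r(x)}\tilde z\le C\,\Psi(R)\Big(\vartheta^{-N}t^{-1}+(\vartheta^2/t)^{m'}\Big).
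\]
The choice $\vartheta=\frac12(t/S)^{\delta/2}$ gives \eqref{tame}, because $1+N\delta/2=(1-\delta)m'$.

Finally, let $\mu$ be the trace of $u$. By \eqref{jensen}, $\cN_{\rho u(t)}\le\cN_\mu+\overline{U(S)}\le C\Psi$ for $t<S$. Hence $u\in Y$.
\end{proof}

\begin{lem}[Comparison with strong initial data]\label{linear}
Let $u,v$ be tame. If $(u-v)^+(t)\to0$ in $L^1_{\rho,\loc}$ as $t\to0$, then $u\le v$.
\end{lem}

\begin{proof}
It suffices to prove this for small times, since the argument can then be restarted. Put $Z(t)=\int_0^t(u^m-v^m)^+$. Lemma \ref{kato} gives $\Delta Z(t)\ge\rho(u-v)^+(t)$. By \eqref{tame},
\[
(u^m-v^m)^+\le C\,t^{\delta-1}\Psi^{1/m'}(u-v)^+\qquad\text{for }|x|\ge1 .
\]
Let $q=\varrho\Psi^{-1/m'}$, so that $\Delta\Psi=q\Psi$. Let $W=\int_0^{t_0}t^{\delta-1}Z(t)\,dt$, so that $0\le W\le\delta^{-1}t_0^\delta Z(t_0)$. If $t_0$ is small,
\[
\Delta W\ge\rho\int_0^{t_0}t^{\delta-1}(u-v)^+dt\ge C^{-1}q\,Z(t_0)\ge2qW .
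\]
The mean $y=\overline W$ is non-decreasing, and $y=O(\Psi)$.

Suppose that $W\not\equiv0$. For a large $r_1$ we then have $y(r_1)>0$ and $\Delta W(B_{r_1})>0$. Choose $c>0$ such that $y(r_1)>c\Psi(r_1)$ and $\Delta W(B_{r_1})\ge c\,\Delta\Psi(B_{r_1})$. By \eqref{jensen}, beyond $r_1$ the function $y-c\Psi$ is non-decreasing as long as it is non-negative. Hence $l=\liminf y/\Psi$ is positive and finite.

On the other hand, $y\ge2\cN_{qy}$ and $h=o(\Psi)$, so $l\ge2l$. This contradiction shows that $W\equiv0$. Thus $u\le v$ on $(0,t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-signed}]
For $0\le\nu\in X$, let $w[\nu]$ denote the unique non-negative solution with trace $\nu$. It exists for a short time and is monotone in $\nu$. Part (iii) follows from Lemma \ref{makeV}, Proposition \ref{construct} and Lemma \ref{pointwise}, since the constructed solution satisfies $|u|\le w[|\mu|]$. To prove (i) and (ii), let $u\in Y$.

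\smallskip\noindent\textbf{Step 1: Domination.}
Let $\tau_k\to0$. Along a subsequence, $\rho u^\pm(\tau_k)\to\nu_\pm\in X$ weakly$^*$. The measures $\rho u^\pm(\tau_k)$ are bounded in $X$. By Lemma \ref{makeV} and \eqref{Ubound}, the solutions $w_k^\pm=w[\rho u^\pm(\tau_k)]$ exist on a common interval $(0,T_0)$, with $T_0<T/2$, and have uniformly bounded local masses. We claim that
\begin{equation}\label{dom}
u^\pm(\tau_k+t)\le w_k^\pm(t)\qquad\text{for }0<t<T_0 .
\end{equation}

By the proof of Proposition \ref{construct}, $w_k^+$ is a limit of solutions $z_n=\mathcal S_t^{B_n}f_n\ge0$, where $f_n\to u^+(\tau_k)$ in $L^1_{\rho,\loc}$. For $0\le\varphi\in C_c^\infty$, Lemma \ref{kato} gives
\[
\int\varphi\,\big(u(\tau_k+t)-z_n(t)\big)^+\rho\le\int\varphi\,\big(u(\tau_k)-f_n\big)^+\rho+\int_{\tau_k}^{\tau_k+t}\!\!\int|u|^m|\Delta\varphi| .
\]
Letting $n\to\infty$, we see that $(u(\tau_k+t)-w_k^+(t))^+\to0$ in $L^1_{\rho,\loc}$ as $t\to0$. Lemma \ref{linear} gives \eqref{dom} for $u^+$. The same argument applies to $-u$.

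By Lemma \ref{compact} and uniqueness, $w_k^\pm\to w[\nu_\pm]$. Hence
\[
u^\pm\le w[\nu_\pm]\qquad\text{on }(0,T_0).
\]
In particular, $u$ is tame. Since $|u|^m$ is locally integrable up to $t=0$ and the local masses are bounded, $u$ has a trace $\mu$. Clearly $\mu=\nu_+-\nu_-$.

\smallskip\noindent\textbf{Step 2: No cancellation.}
The functions $w[\nu_\pm](\tau_k)-u^\pm(\tau_k)$ are non-negative, and their products with $\rho$ tend to $0$ weakly$^*$. They therefore tend to $0$ \emph{strongly} in $L^1_{\rho,\loc}$.

Let $\nu_0=\min\{\nu_+,\nu_-\}$. At each point either $u^+$ or $u^-$ vanishes. So, for small times,
\[
0\le w[\nu_0]\le\min\{w[\nu_+],w[\nu_-]\}\le\big(w[\nu_+]-u^+\big)+\big(w[\nu_-]-u^-\big).
\]
We evaluate this at $t=\tau_k$ and let $k\to\infty$. It follows that $\nu_0=0$, that is, $\nu_\pm=\mu^\pm$. The original sequence $\tau_k$ was arbitrary, and therefore
\begin{equation}\label{split}
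u^\pm(t)-w[\mu^\pm](t)\to0\qquad\text{in }L^1_{\rho,\loc}\text{ as }t\to0 .
\end{equation}
This proves (i).

\smallskip\noindent\textbf{Step 3: Comparison.}
Let $u,v\in Y$ have traces $\mu\le\nu$. Then $\mu^+\le\nu^+$ and $\mu^-\ge\nu^-$, so
\[
w[\mu^+]-w[\mu^-]\le w[\nu^+]-w[\nu^-].
\]
By \eqref{split}, $(u-v)^+(t)\to0$ in $L^1_{\rho,\loc}$. Both solutions are tame by Step 1, and Lemma \ref{linear} gives (ii).
\end{proof}

\section{Data at infinity: proofs}\label{S-infty}

\begin{proof}[Proof of Theorem \ref{T-infty}]
Since \eqref{D} fails, $\Psi\asymp h$.

\smallskip\noindent\textbf{Step 1: The function $b$.}
By Theorem \ref{T-trace} and \eqref{bracket}, $[\mu]$ and $[\rho u(t)]$ are finite. We have $\Delta U(t)=\rho u(t)-\mu$. So \eqref{jensen} shows that $b(t)$ exists and
\begin{equation}\label{bformula}
b(t)=\frac{\overline{U(t)}(1)}{h(\infty)}+[\rho u(t)]-[\mu],
\end{equation}
where $1/h(\infty)=0$ if $N\le2$. By its definition, $b$ is non-negative and non-decreasing. By \eqref{bformula} and Fatou's lemma, it is lower semicontinuous. Hence it is left-continuous.

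\smallskip\noindent\textbf{Step 2: Uniqueness for $N\ge2$.}
Let $u,v$ have the same data $(\mu,b)$. We use the notation of Subsection \ref{SS-uniq}. For $0<t\le t'<T$, put $W=P_v(t)-P_u(t')$. We claim that
\begin{equation}\label{small}
\fint_{B_R}W^+=o(h(R))\qquad\text{as }R\to\infty .
\end{equation}

Lemma \ref{ell} gives $\overline{|W|}=O(h)$. Also $[\,|\Delta W|\,]<\infty$ and $\overline W/h\to b(t)-b(t')\le0$. Let $W_R(x)=W(Rx)/h(R)$. For each $r>0$ we have $h(rR)/h(R)\to1$, so $\limsup_R\fint_{B_r}|W_R|\le C$, with $C$ independent of $r$. Moreover,
\[
|\Delta W_R|(B_r)=\frac{R^{2-N}\,|\Delta W|(B_{rR})}{h(R)}\to0 .
\]
This follows from $h(R)\to\infty$ if $N=2$, and from dominated convergence if $N\ge3$. Hence $W_R$ is precompact in $L^1_\loc$, and its limit points are bounded harmonic functions. They all equal the constant $b(t)-b(t')$, which proves \eqref{small}.

Take a partition $0=t_0<\dots<t_I=t^*$ with gaps at most $\tau$. By monotonicity in time,
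\[
E\le g:=\max_{0\le i<I}\big(P_v(t_{i+1})-P_u(t_i+\tau)\big)^+ .
\]
By \eqref{small} and Lemma \ref{barriers}(i) with $r=R$, we get $E\le o(\Psi(R))$ on $\partial B_R\times(0,t^*]$.

We now apply Lemma \ref{barriers}(ii) with $n=1$ and with $\phi(0)>0$ so small that $\phi$ exists on $[0,t^*]$. Letting $R\to\infty$ gives $E\le\phi\Psi$. Letting $\phi(0)\to0$ gives $E\le0$. Thus $u=v$.

\smallskip\noindent\textbf{Step 3: Existence.}
Let $(\mu,b)$ be given. Choose non-decreasing step functions $0\le b_n\le b$, with finitely many jumps and vanishing near $t=0$, such that $b_n\to b$ a.e. Let $\mu_n=\mathbf 1_{B_n}(\mu*\eta_{1/n})$. By dominated convergence, $[\mu_n]\to[\mu]$. Let $\sigma_n\ge0$ be a bounded function supported in $B_{2n}\setminus B_n$, with $[\sigma_n]=1$. Choose $R_n>2n$ so that $1-h/h(R_n)\ge(1-1/n)\kappa$ on $B_{2n}$.

We define $u_n$ in $B_{R_n}$ as follows. It starts from $\mu_n/\rho$ and evolves by $\mathcal S^{B_{R_n}}_t$. At each jump of $b_n$, we add to it $\sigma_n/\rho$ times the size of the jump. Then $u_n\ge0$ is a solution in $B_n\times(0,T)$.

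Put $U_n(t)=\int_0^tu_n^m$ and $\nu_n(t)=\mu_n+b_n(t)\sigma_n$. By \eqref{dir}, $U_n(t)=G_{B_{R_n}}(\nu_n(t)-\rho u_n(t))$ away from the jump times. Since $U_n$ vanishes on $\partial B_{R_n}$, formula \eqref{jensen} gives
\begin{equation}\label{balance}
\frac{\overline{U_n(t)}(1)}{h(R_n)}+\frac{\cN_{\rho u_n(t)}(R_n)}{h(R_n)}=\frac{\cN_{\nu_n(t)}(R_n)}{h(R_n)} .
\end{equation}
For $t\le S<T$ the right-hand side is bounded, and it converges a.e.\ to $[\mu]+b(t)$. By the monotonicity in \eqref{bracket}, $\cN_{\rho u_n(t)}\le Ch$ on $[1,R_n]$ for $t\le S$.

Lemma \ref{compact} now yields a limit solution $u\ge0$ with trace $\mu$. The means $\overline{U_n(t)}$ are equi-Lipschitz on $[1,2]$, so $\overline{U_n(t)}(1)\to\overline{U(t)}(1)$. Using \eqref{jensen} again, we get $\overline{U_n(S)}\le Ch$ on $[1,R_n]$. H\"older's inequality and \eqref{H} then give, for $r>1$,
\[
\int_0^S\int_{r<|x|<R_n}\kappa\,u_n\,\rho\,dx\,dt\le C\int_{|x|>r}\kappa\,h^{1/m}\varrho\,dx .
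\]
The right-hand side tends to $0$ as $r\to\infty$, because \eqref{D} fails. Hence the second term in \eqref{balance} converges to $[\rho u(t)]$ in $L^1(0,S)$.

We pass to the limit in \eqref{balance} and compare with \eqref{bformula}. The datum of $u$ at infinity equals $b$ almost everywhere, and therefore everywhere by left-continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-uniq}(ii)]
By Theorem \ref{T-infty}, a trace $\mu$ satisfies $[\mu]<\infty$, and different functions $b$ give different non-negative solutions with trace $\mu$.
\end{proof}

\end{document}
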